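\documentclass[12pt, reqno, a4paper]{amsart}

\usepackage{amssymb, amsmath, amsthm, enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[A short proof of polylog nonlinear Roth]{A short proof of the polylogarithmic bound in the nonlinear Roth theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Peluse and Prendiville's polylogarithmic density bound for sets with no triple $x$, $x+y$, $x+y^2$. It uses no concatenation theorem, no Weyl inequality and no regularity lemma.
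\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Density bound}
In \cite{PPpolylog}, Peluse and Prendiville proved that a subset of $\{1,\dots,N\}$ with no nonlinear Roth configuration has density $O((\log N)^{-c})$. Most of the difficulty of their proof lies in an inverse theorem taken from their earlier paper \cite{PPquant}. We prove the bound from scratch. Apart from the Cauchy--Schwarz inequality and elementary Fourier series, the only result we quote is van der Corput's second derivative test for oscillatory integrals.

\begin{theorem}[Density bound]\label{main}
Let $N\geq 2$, and let $A\subset\{1,\dots,N\}$ contain no triple $x$, $x+y$, $x+y^2$ with $y\neq 0$. Then
\[
|A| = O\bigl(N/(\log N)^{c}\bigr),\qquad\text{where } c=10^{-5}.
\]
\end{theorem}

The exponent recorded in \cite{PPpolylog} is $2^{-150}$. None of our constants has been optimised.

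\subsection{Local control}
Theorem \ref{main} follows quickly from the next result, which says that the count of configurations barely changes when each function is averaged along one explicit progression.

\begin{theorem}[Local control]\label{local control}
Let $q,K,M,N$ be positive integers, put
\begin{equation}\label{parameters}
D:=2q\,(2K)!,\qquad J:=10^9,\qquad Q:=D^J,
\end{equation}
and suppose that $M\geq Q^2$. For functions on $\Z/N\Z$, define
\begin{align*}
\Lambda(f_0,f_1,f_2)&:=\E_{x\in\Z/N\Z}\,\E_{M<y\leq 2M}\, f_0(x)f_1(x+y)f_2(x+qy^2),\\
\Pi f(x)&:=\E_{1\leq n\leq M/Q^2}\, f(x+Qn).
\end{align*}
Then for all $f_0,f_1,f_2:\Z/N\Z\to[-1,1]$ we have, with an absolute implied constant,
\[
\Lambda(f_0,f_1,f_2)=\Lambda(\Pi f_0,\Pi f_1,\Pi f_2)+O\bigl(K^{-1/2^{15}}\bigr).
\]
\end{theorem}

This takes the place of \cite[Theorem 7.1]{PPquant}. Because $\Pi$ does not depend on the $f_i$, it also takes the place of the cut norm inverse theorem and the weak regularity lemma of \cite{PPpolylog}. The price is a large modulus $Q$. This is harmless for Theorem \ref{main}, but it means that we do not reprove the separate major arc result \cite[Theorem 1.2]{PPpolylog}.

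\subsection{An outline of our argument}
The proof in \cite{PPquant, PPpolylog} has four stages. The PET method of Bergelson and Leibman \cite{BL} bounds $\Lambda$ by an average of box norms. A quantitative concatenation theorem turns this average into a $U^5$-norm at scale $M^2$. Degree lowering, which originates in work of Peluse \cite{Peluse}, descends to a local $U^1$-norm by means of Weyl's inequality and an analysis of major arcs. Finally, an energy increment produces a large density increment. Prendiville \cite{Prendiville} gives an exposition of the first three stages. Peluse, Prendiville and Shao \cite{PPS} found a second proof of the density bound, which retains these three stages and changes the fourth; see \cite{GMZ} for a generalisation of their result.

We avoid concatenation by never asking for uniformity at a scale longer than $M$. Informally, let $[f]_s$ be the typical size of a local mean, at a scale just below $M$, of an $s$-fold multiplicative derivative of $f$ with very short shifts. We show that
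\begin{enumerate}[(a)]
\item $\Lambda$ is controlled by $[f_2]_2$;
\item control by $[f_2]_s$ implies control by $[f_0]_s$ and by $[f_1]_s$;
\item control by $[f_0]_s$ implies control by $[f_2]_{s-1}$.
\end{enumerate}
Alternating (b) and (c) brings us to $s=0$, which is Theorem \ref{local control}.

Statement (a) needs only the Cauchy--Schwarz inequality. The same inequality reduces both (b) and (c) to a single fact, Lemma \ref{local means}: if $P_1,P_2$ are quadratics whose difference has degree one, and $\E_y f(x+P_1(y))g(x+P_2(y))$ has large local means, then so do $f$ and $g$. The reason is that a slowly varying function, sampled along the parabola $y\mapsto x+y^2$, can correlate with a nontrivial linear phase for only a few $x$. This is a statement about the real line, and has a short $TT^*$ proof.

Several ingredients are borrowed. Statement (a) is the linearisation of \cite{PPquant}, run with short shifts, and Lemma \ref{interchange} is a form of the dual--difference interchange from that paper. Passing control back and forth between two functions is the `ping-pong' idea of Frantzikinakis and Kuca \cite{FK}; see also \cite{Kuca, KKS, HS}. The $TT^*$ argument follows Stein and Wainger \cite{SW} (for fractional phases, see Guo \cite{Guo}), and oscillatory integrals were the basis of Bourgain's nonlinear Roth theorem in $\R$ \cite{Bourgain}. The iteration in \S\ref{iteration sec} is that of \cite{PPpolylog}, and its use of constant-factor increments goes back to Heath-Brown \cite{HB} and Szemer\'edi \cite{Sz}. What appears to be new is that Lemma \ref{local means} lets degree lowering run entirely at the short scale.

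In \S\ref{iteration sec} we reduce Theorem \ref{main} to a density increment lemma. Theorem \ref{local control} is proved in \S\S\ref{means sec}--\ref{control sec}, and the increment lemma is deduced from it in \S\ref{increment sec}.

\subsection{Notation}
\subsubsection{Standard conventions}
We put $[X]:=\Z\cap[1,X]$ and $d\cdot[X]:=\{dn:n\in[X]\}$. The symbol $\E$ denotes a uniform average over a finite set. For real $\theta$, we set $e(\theta):=e^{2\pi i\theta}$ and $\|\theta\|:=\min_{n\in\Z}|\theta-n|$. Constants implied by $\ll$ and $O(\cdot)$ are absolute.

\subsubsection{Local conventions}
Throughout \S\S\ref{means sec}--\ref{control sec}, the parameters are those of Theorem \ref{local control}. Observe that $D\geq 2qK$, and that $2qk$ divides $D$ whenever $0<|k|\leq 2K$.

A \emph{1-bounded function} is a map $\Z\to[-1,1]$ of period $N$. The average $\E_x$ runs over a period, and $\E_y$ runs over the integers in $(M,2M]$. We write $\|f\|_1:=\E_x|f(x)|$ and $\tau_nf(x):=f(x+n)$. Translating $x$ does not change an average. Translating $y$ by $O(M/D)$, and in particular by $O(DK)$, changes an average of terms in $[-1,1]$ by $O(1/D)$.

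For integers $2\leq j\leq J$, set
\[
I_j:=D^j\cdot[M/D^{2j}],\qquad \Pi_jf:=\E_{n\in I_j}\tau_nf .
\]
Thus $\Pi=\Pi_J$, the elements of $I_j$ are at most $M/D^j$, and $|I_j|\geq M/(2D^{2j})$. Consequently, for 1-bounded $f$,
\begin{equation}\label{lipschitz}
|\Pi_jf(x+n)-\Pi_jf(x)|\leq 4D^j|n|/M\qquad(n\in D^j\Z).
\end{equation}

\section{Iterating the density increment}\label{iteration sec}

We begin by showing that Theorem \ref{main} is a consequence of the following statement.

\begin{lemma}[Density increment lemma]\label{increment lemma}
There is an absolute constant $C_0$ with the following property. Let $0<\delta\leq 1$, let $q,K,N$ be positive integers with $K\geq C_0\delta^{-3\cdot 2^{15}}$, and define $Q$ by \eqref{parameters}. Let $A\subset[N]$ have at least $\delta N$ elements and contain no triple
\begin{equation}\label{q config}
x,\ x+y,\ x+qy^2\qquad(y\neq0).
\end{equation}
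If $N\geq Q^{18}$, then there are integers $a$ and $N'\geq N^{1/3}$ with
\[
|A\cap(a+Q\cdot[N'])|\geq\tfrac54\delta N'.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main} given Lemma \ref{increment lemma}]
Let $\delta:=|A|/N>0$ and fix $K:=\lceil C_0\delta^{-3\cdot2^{15}}\rceil$. This value of $K$ is admissible for every density that is at least $\delta$. Starting from $(A_0,N_0,q_0):=(A,N,1)$, we construct sets $A_i\subset[N_i]$ of density at least $(5/4)^i\delta$, with $N_i\geq N^{1/3^i}$, which contain no triple \eqref{q config} with $q=q_i$. Let $D_i$ and $Q_i$ be given by \eqref{parameters} with $q=q_i$.

If $N_i\geq Q_i^{18}$, apply the lemma and put
\[
N_{i+1}:=N',\qquad A_{i+1}:=\{x\in[N']:a+Q_ix\in A_i\},\qquad q_{i+1}:=q_iQ_i.
\]
Since $Q_iq_{i+1}y^2=q_i(Q_iy)^2$, a forbidden triple in $A_{i+1}$ would give one in $A_i$. Note also that $D_{i+1}=D_i^{J+1}$.

Densities are at most $1$, so we reach an index $n$ with $(5/4)^n\leq\delta^{-1}$ and $N_n<Q_n^{18}$. Hence
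\[
\log N\leq 3^n\log N_n\leq 18J\,(3J+3)^n\log D_0 .
\]
Now $3J+3<(5/4)^{100}$ and $\log D_0\ll K\log(2K)\ll\delta^{-98305}$. Therefore $\log N\ll\delta^{-10^5}$, as required.
\end{proof}

\section{Local means of bilinear averages}\label{means sec}

The aim of this section is Lemma \ref{local means}. We use van der Corput's lemma in the following form \cite[Chapter VIII, \S1.2]{Stein}: if $\phi$ is a smooth real function on a bounded interval with $|\phi''|\geq\mu>0$, and $\psi$ is smooth and monotone there with values in $[0,1]$, then $\int e(\phi(t))\psi(t)\,dt\ll\mu^{-1/2}$.

\begin{lemma}[Linear phases along a real parabola]\label{real parabola}
Let $W:\R\to[-1,1]$ be continuous, let $S\subset[\frac12,3]$ be an interval, and let $L>0$. Then
\[
\int_0^1\sup_{|\lambda|\geq L}\Bigl|\int_S W(\xi+t^2)e(\lambda t)\,dt\Bigr|\,d\xi\ll L^{-1/4}.
\]
\end{lemma}

\begin{proof}
By continuity and monotone convergence, we may restrict $\lambda$ to a finite set. The supremum is then attained at some $\lambda(\xi)$ that depends measurably on $\xi$. Let $k_\xi(u):=e(\lambda(\xi)t)/(2t)$ if $u=\xi+t^2$ with $t\in S$, and let $k_\xi(u):=0$ otherwise. For suitable $\sigma(\xi)$ of modulus one, the quantity to be bounded is
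\[
\int_0^{10}W(u)\int_0^1\sigma(\xi)k_\xi(u)\,d\xi\,du .
\]
By the Cauchy--Schwarz inequality, its square is at most $10\int_0^1\int_0^1|\langle k_\xi,k_{\xi'}\rangle|\,d\xi\,d\xi'$. Writing $d:=\xi-\xi'$, we have
\[
\langle k_\xi,k_{\xi'}\rangle:=\int k_\xi(u)\overline{k_{\xi'}(u)}\,du=\int e\bigl(\lambda(\xi)t-\lambda(\xi')\sqrt{t^2+d}\,\bigr)\frac{dt}{2\sqrt{t^2+d}},
\]
where the last integral is over the interval on which $t$ and $\sqrt{t^2+d}$ both lie in $S$. The phase has second derivative $-\lambda(\xi')\,d\,(t^2+d)^{-3/2}$, which has modulus at least $L|d|/27$. Van der Corput's lemma gives $\langle k_\xi,k_{\xi'}\rangle\ll(L|\xi-\xi'|)^{-1/2}$, and this integrates to $O(L^{-1/2})$.
\end{proof}

Interpolation transfers this estimate to the integers. We can afford to lose fixed powers of the parameter $T$ below.

\begin{lemma}[Linear phases along an integer parabola]\label{integer parabola}
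Let $T\geq2$ be an integer with $M\geq T^{100}$, and let $P\in\Z[y]$ have degree two and coefficients in $[-T,T]$. Let $w$ be a 1-bounded function satisfying
\begin{equation}\label{slow}
|w(x+n)-w(x)|\leq 4T|n|/M\qquad(x\in\Z,\ n\in T\Z).
\end{equation}
Then
\[
\E_x\sup_{\|T\theta\|\geq T^{46}/M}\bigl|\E_y\, w(x+P(y))e(\theta y)\bigr|\ll T^{-4}.
\]
\end{lemma}

\begin{proof}
We may assume that $0\leq\theta<1$. Fix residues $r$ and $v$ modulo $T$. By the triangle inequality, it suffices to prove the bound with $x$ averaged over $r+T\cdot[N]$, and with the inner average replaced by
\[
\Sigma(x,\theta):=\frac TM\sum_{\substack{M<y\leq2M\\ y\equiv v\ (\mathrm{mod}\ T)}}w(x+P(y))e(\theta y).
\]
Here $w$ is evaluated only on $r+P(v)+T\Z$. Let $W:\R\to[-1,1]$ interpolate these values linearly. Then $W$ has period $TN$ and is $(4T/M)$-Lipschitz. Hence $t\mapsto W(x+P(t))e(\theta t)$ is $O(T^2)$-Lipschitz on $[M,2M]$.

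Place a narrow triangle of unit area at each point of $v+T\Z$, by setting
\[
\kappa(t):=\sum_{y\in v+T\Z}T^6\max\bigl(1-T^6|t-y|,\,0\bigr).
\]
Replacing a summand of $\Sigma$ by the integral against its triangle costs $O(T^2\cdot T^{-6})$, and the two endpoints cost $O(1)$. Therefore
\[
\Sigma(x,\theta)=\frac TM\int_M^{2M}W(x+P(t))e(\theta t)\kappa(t)\,dt+O(T^{-4}).
\]
A centred triangle has nonnegative Fourier transform, so $\kappa(t)=\sum_{m\in\Z}c_me(m(t-v)/T)$ with $c_m\geq0$ and $\sum_mc_m=\kappa(v)=T^6$. Moreover $|\theta+m/T|\geq\|T\theta\|/T\geq T^{45}/M$ for every $m$. It follows that $|\Sigma(x,\theta)|\leq T^7V(x)+O(T^{-4})$, where
\[
V(x):=\sup_{|\lambda|\geq T^{45}/M}\Bigl|\frac1M\int_M^{2M}W(x+P(t))e(\lambda t)\,dt\Bigr|\qquad(x\in\R).
\]
Like $W$, the function $V$ has period $TN$ and is $(4T/M)$-Lipschitz. Its average over $r+T\cdot[N]$ is thus within $O(T^2/M)$ of its mean over a real period. It remains to show that this mean is $O(T^{-11})$.

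Write $P(t)=a(t+t_0)^2+p_0$, where $|t_0|\leq T$, and let $S:=[1,2]+t_0/M\subset[\frac12,3]$. Given $x_0\in\R$, put $\widetilde W(u):=W(x_0+p_0+aM^2u)$. Rescaling $t$ gives
\[
V(x_0+aM^2\xi)=\sup_{|\lambda|\geq T^{45}}\Bigl|\int_S\widetilde W(\xi+t^2)e(\lambda t)\,dt\Bigr|.
\]
By Lemma \ref{real parabola}, the integral of this over $0\leq\xi\leq1$ is $O(T^{-45/4})$. Averaging $x_0$ over a period completes the proof.
\end{proof}

\begin{lemma}[Local means of a bilinear average]\label{local means}
Let $2\leq j\leq J/50$. Let $P_1,P_2\in\Z[y]$ be quadratics with the same leading coefficient $\pm q$. Suppose that their linear coefficients lie in $[-D^2,D^2]$ and differ by a nonzero divisor of $D^2$. Then for all 1-bounded $f$ and $g$,
\[
\bigl\|\Pi_j\,\E_y(\tau_{P_1(y)}f)(\tau_{P_2(y)}g)\bigr\|_1\ll\min\bigl(\|\Pi_{50j}f\|_1,\ \|\Pi_{50j}g\|_1\bigr)+D^{-1}.
\]
\end{lemma}

\begin{proof}
By symmetry it is enough to prove the bound involving $g$. Put $T:=D^j$, so that $M\geq T^{100}$. After translating $f$ and $g$, we may assume that $P_1(0)=0$ and $P_2(y)=P_1(y)+ly$, where $l$ divides $T$.

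Call the left-hand side $R(g)$. This is a seminorm in $g$, and $R(g)\leq\|g\|_1$. Since $g=\Pi_{50j}g+\E_{k\in I_{50j}}(g-\tau_kg)$, it suffices to prove that $R(g')\ll T^{-1}$ when
\[
g'=g-\tau_kg,\qquad T^{50}\mid k,\qquad 0<k\leq M/T^{50}.
\]
Let $\sigma$ be the sign of the function whose norm is $R(g')$, and let $w:=\E_{n\in I_j}\tau_{-n}\sigma$. As in \eqref{lipschitz}, the function $w$ satisfies \eqref{slow}. Changing variables in $x$,
\[
R(g')=\E_x\E_y\,w(x-P_1(y))f(x)g'(x+ly).
\]
Translating $x$ by an element of $I_{2j}$ changes the factor $w$ by at most $4/T$. Hence
\[
R(g')=\E_x\E_y\,w(x-P_1(y))\rho_x(y)+O(T^{-1}),
\]
where $\rho_x(y):=\E_{n\in I_{2j}}f(x+n)g'(x+n+ly)$.

The correlation $\rho_x(y)$ involves $g(x+u)$ only for $|u|\leq3TM$. By orthogonality,
\[
\rho_x(y)=\int_0^1G_x(\beta)\bigl(1-e(\beta k)\bigr)e(\beta ly)\,d\beta,
\]
where
\[
G_x(\beta):=\Bigl(\E_{n\in I_{2j}}f(x+n)e(\beta n)\Bigr)\Bigl(\sum_{|u|\leq3TM}g(x+u)e(-\beta u)\Bigr).
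\]
The Cauchy--Schwarz inequality and Parseval's identity give $\int_0^1|G_x|\ll(TM/|I_{2j}|)^{1/2}\ll T^3$. Therefore
\[
R(g')\ll T^3\,\E_x\sup_\beta\,|1-e(\beta k)|\,\bigl|\E_y\,w(x-P_1(y))e(\beta ly)\bigr|+T^{-1}.
\]
If $\|Tl\beta\|<T^{46}/M$, then $|1-e(\beta k)|\leq2\pi k\|Tl\beta\|\ll T^{-4}$, because $Tl$ divides $k$. The supremum over the remaining $\beta$ is $O(T^{-4})$ on average over $x$, by Lemma \ref{integer parabola} with $P=-P_1$ and $\theta=l\beta$. Thus $R(g')\ll T^{-1}$.
\end{proof}

\section{Local control of the counting operator}\label{control sec}

We now prove Theorem \ref{local control}, using only Lemma \ref{local means} and the Cauchy--Schwarz inequality. Given a finite set $X$, a pair $h=(h^0,h^1)\in X^s\times X^s$ and $\omega\in\{0,1\}^s$, we write $h^\omega:=(h_1^{\omega_1},\dots,h_s^{\omega_s})$. The following is standard.

\begin{lemma}[Box inequality]\label{box}
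Let $s\in\{1,2\}$, let $X$ and $Z$ be finite sets, and let $\Phi,u_1,\dots,u_s:Z\times X^s\to[-1,1]$. If $u_i(z,b)$ does not depend on $b_i$ for each $i$, then
\[
\Bigl|\E_{z\in Z}\E_{b\in X^s}\Phi(z,b)\prod_{i=1}^su_i(z,b)\Bigr|^{2^s}\leq\E_{h\in X^s\times X^s}\E_{z\in Z}\prod_{\omega\in\{0,1\}^s}\Phi(z,h^\omega).
\]
\end{lemma}

\begin{proof}
Apply the Cauchy--Schwarz inequality in all variables other than $b_s$. This removes $u_s$ and replaces $b_s$ by two copies $h_s^0,h_s^1$. If $s=2$, the two resulting copies of $u_1$ do not depend on $b_1$, so a second application removes them and doubles $b_1$.
\end{proof}

\begin{definition}[Local bias, control]
Let $B:=D\cdot[K]$. For $s\in\{1,2\}$ and $h\in B^s\times B^s$, put
\[
\Delta_hf(x):=\prod_{\omega\in\{0,1\}^s}f(x+h_1^{\omega_1}+\dots+h_s^{\omega_s}).
\]
The \emph{local bias} of $f$ of order $s$ and level $j$ is
\[
[f]_{s,j}:=\E_{h\in B^s\times B^s}\|\Pi_j\Delta_hf\|_1 .
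\]
For $s=0$ we take $\Delta_hf:=f$, so that $[f]_{0,j}=\|\Pi_jf\|_1$. We write $\mathcal C_i(s,j,r)$ for the assertion that all 1-bounded $f_0,f_1,f_2$ satisfy
\[
|\Lambda(f_0,f_1,f_2)|^r\ll[f_i]_{s,j}+K^{-1}.
\]
\end{definition}

\begin{lemma}[Initial control]\label{initial}
The assertion $\mathcal C_2(2,2,16)$ holds.
\end{lemma}

\begin{proof}
Replace $(x,y)$ by $(x-a_2,\,y+a_1+a_2)$ and average over $a\in[K]^2$. Up to an error $O(1/K)$, the count $\Lambda(f_0,f_1,f_2)$ becomes
\[
\E_{x,y}\E_{a\in[K]^2}f_0(x-a_2)f_1(x+y+a_1)f_2\bigl(x-a_2+q(y+a_1+a_2)^2\bigr).
\]
Lemma \ref{box} removes $f_0$ and $f_1$, giving $|\Lambda(f_0,f_1,f_2)|^4\ll\E_{a^0,a^1\in[K]^2}|\Gamma|+K^{-1}$, where
\[
\Gamma:=\E_{x,y}\prod_{\omega\in\{0,1\}^2}f_2\bigl(x-a_2^{\omega_2}+q(y+a_1^{\omega_1}+a_2^{\omega_2})^2\bigr).
\]
Take the argument of the factor with $\omega=(0,0)$ as the new variable $x$. Then
\[
\Gamma=\E_{x,y}f_2(x)g_1(x+c_1y)g_2(x+c_2y)g_3(x+c_3y),
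\]
where the $g_i$ are translates of $f_2$, and
\[
c_1=2q(a_1^1-a_1^0),\qquad c_2=2q(a_2^1-a_2^0),\qquad c_3=c_1+c_2 .
\]
For all but a proportion $3/K$ of the pairs $(a^0,a^1)$, the $c_i$ are all nonzero, and so divide $D$. It suffices to show that $|\Gamma|^4\ll[f_2]_{2,2}+K^{-1}$ for each such pair.

For $b\in B^2$ and $n\in I_2$, replace $(x,y)$ by
\[
\Bigl(x+b_1+b_2+n,\ \ y-\frac{b_1}{c_1}-\frac{b_2}{c_2}-\frac{n}{c_3}\Bigr),
\]
and average over $b$ and $n$. This changes $\Gamma$ by $O(1/K)$. The factor $g_1$ is now independent of $b_1$, the factor $g_2$ is independent of $b_2$, and the factor $g_3$ is independent of $n$. Denote the last of these by $\gamma(x,y,b)$. Lemma \ref{box}, with $z=(x,y,n)$ and $\Phi=\gamma(x,y,b)f_2(x+n+b_1+b_2)$, gives
\[
|\Gamma|^4\ll\E_h\E_{x,y}\Bigl(\prod_\omega\gamma(x,y,h^\omega)\Bigr)\Pi_2\Delta_hf_2(x)+K^{-1}\leq[f_2]_{2,2}+K^{-1}.\qedhere
\]
\end{proof}

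The next lemma moves differencing inside an average over $y$. The factor $\psi$ disappears in the process, and this is what will lower the order $s$.

\begin{lemma}[Dual--difference interchange]\label{interchange}
Let $s\in\{1,2\}$, and let $F$, $\phi_{y,b}$ and $\psi_{y,b}$ be 1-bounded functions such that
\[
F(x+b_1+\dots+b_s)=\E_y\,\phi_{y,b}(x)\psi_{y,b}(x)+O(K^{-1})\qquad(x\in\Z,\ b\in B^s).
\]
If $\psi_{y,b}$ does not depend on $b_s$, then
\[
[F]_{s,j}^{2^s}\ll\E_{h\in B^s\times B^s}\Bigl\|\Pi_j\,\E_y\prod_{\omega\in\{0,1\}^s}\phi_{y,h^\omega}\Bigr\|_1+K^{-1}.
\]
\end{lemma}

\begin{proof}
In the definition of $[F]_{s,j}$, fix a value of $h^1$ for which the average over $h^0$ is largest, and write $b:=h^0$. Each factor of $\Delta_hF$ with $\omega\neq0$ is independent of some $b_i$. Hence
\[
\Delta_hF(x)=F(x+b_1+\dots+b_s)\prod_{i=1}^su_i(x,b),
\]
where $|u_i|\leq1$ and $u_i$ is independent of $b_i$. If $\sigma(x,b)$ is the sign of $\Pi_j\Delta_hF(x)$, then
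\[
[F]_{s,j}\leq\E_{x,y}\E_{n\in I_j}\E_{b}\,\sigma(x,b)\,\phi_{y,b}(x+n)\,\psi_{y,b}(x+n)\prod_{i=1}^su_i(x+n,b)+O(K^{-1}).
\]
Absorb $\psi$ into $u_s$, and apply Lemma \ref{box} with $z=(x,y,n)$ and $\Phi=\sigma(x,b)\phi_{y,b}(x+n)$. The resulting product of signs depends on neither $y$ nor $n$, so the triangle inequality in $x$ and $h$ finishes the proof.
\end{proof}

\begin{lemma}[Passing control between the functions]\label{transfer}
Let $2\leq j\leq J/50$ and $r\geq1$.
\begin{enumerate}[{\normalfont(i)}]
\item For $s\in\{0,1,2\}$, the assertion $\mathcal C_2(s,j,r)$ implies $\mathcal C_i(s,50j,2^{s+1}r)$ for $i=0,1$.
\item For $s\in\{1,2\}$, the assertion $\mathcal C_0(s,j,r)$ implies $\mathcal C_2(s-1,50j,2^{s+1}r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Define the dual function
\[
F:=\E_y(\tau_{-qy^2}f_0)(\tau_{y-qy^2}f_1),
\]
so that $\Lambda(f_0,f_1,f_2)=\E_xF(x)f_2(x)$. By the Cauchy--Schwarz inequality,
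\[
|\Lambda(f_0,f_1,f_2)|^2\leq\E_xF(x)^2=\Lambda(f_0,f_1,F).
\]
Our hypothesis therefore gives
\begin{equation}\label{dual control}
|\Lambda(f_0,f_1,f_2)|^{2^{s+1}r}\ll[F]_{s,j}^{2^s}+K^{-1}.
\end{equation}
Next, we have
\[
[F]_{s,j}^{2^s}\ll\E_h\bigl\|\Pi_j\,\E_y(\tau_{-qy^2}\Delta_hf_0)(\tau_{y-qy^2}\Delta_hf_1)\bigr\|_1+K^{-1}.
\]
This is trivial for $s=0$, and otherwise it is Lemma \ref{interchange} with $\psi=1$. By Lemma \ref{local means}, the right-hand side is $\ll[f_i]_{s,50j}+K^{-1}$ for both $i=0$ and $i=1$.

(ii) This time let $F(x):=\E_yf_1(x+y)f_2(x+qy^2)$. Then $|\Lambda(f_0,f_1,f_2)|^2\leq\Lambda(F,f_1,f_2)$, so \eqref{dual control} holds again. For $b\in B^s$, write $b':=b_1+\dots+b_{s-1}$, and for $m\in B$ put $P_m(y):=m+q(y-m)^2$. Replacing $y$ by $y-b_s$ gives
\[
F(x+b'+b_s)=\E_y\,f_1(x+b'+y)\,f_2\bigl(x+b'+P_{b_s}(y)\bigr)+O(K^{-1}).
\]
The factor $f_1$ no longer depends on $b_s$, so it can serve as $\psi$ in Lemma \ref{interchange}. We obtain
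\[
[F]_{s,j}^{2^s}\ll\E_{h\in B^{s-1}\times B^{s-1}}\E_{m,m'\in B}\bigl\|\Pi_j\,\E_y(\tau_{P_m(y)}\Delta_hf_2)(\tau_{P_{m'}(y)}\Delta_hf_2)\bigr\|_1+K^{-1}.
\]
The pairs with $m=m'$ contribute at most $1/K$. For the other pairs, the linear coefficients $-2qm$ and $-2qm'$ have modulus at most $2qKD\leq D^2$. They differ by $2qkD$ for some $0<|k|<K$, and this divides $D^2$. Lemma \ref{local means} therefore applies, and yields $[F]_{s,j}^{2^s}\ll[f_2]_{s-1,50j}+K^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local control}]
Put $j_m:=2\cdot50^m$, and note that $j_5<J$. Start from Lemma \ref{initial} and apply the two parts of Lemma \ref{transfer} alternately:
\[
\mathcal C_2(2,j_0,2^4)\Rightarrow\mathcal C_0(2,j_1,2^7)\Rightarrow\mathcal C_2(1,j_2,2^{10})\Rightarrow\mathcal C_0(1,j_3,2^{12})\Rightarrow\mathcal C_2(0,j_4,2^{14}).
\]
One more application of part (i) gives $\mathcal C_0(0,j_5,2^{15})$ and $\mathcal C_1(0,j_5,2^{15})$. Thus for each $i\in\{0,1,2\}$ there is $j<J$ such that all 1-bounded $g_0,g_1,g_2$ satisfy
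\[
|\Lambda(g_0,g_1,g_2)|^{2^{15}}\ll\|\Pi_jg_i\|_1+K^{-1}.
\]
If $g_i=\frac12(f_i-\Pi_Jf_i)$, then \eqref{lipschitz} shows that $|\Pi_jg_i|\leq2D^{j-J}\leq2/K$ everywhere. So we may replace $f_0$, $f_1$ and $f_2$ in turn by their averages under $\Pi=\Pi_J$, at a cost of $O(K^{-1/2^{15}})$ each time.
\end{proof}

\section{The density increment lemma}\label{increment sec}

It remains to deduce Lemma \ref{increment lemma} from Theorem \ref{local control}.

\begin{proof}[Proof of Lemma \ref{increment lemma}]
Set
\[
M:=\bigl\lfloor\sqrt{N/(100q)}\bigr\rfloor,\qquad\widetilde N:=N+4qM^2\leq\tfrac{26}{25}N,\qquad N':=\lfloor M/Q^2\rfloor .
\]
Since $N\geq Q^{18}$ and $Q\geq40q$, we have $M\geq Q^2$ and $N'\geq N^{1/2}/Q^3\geq N^{1/3}$.

Let $f$ be the indicator function of $A+\widetilde N\Z$, and define $\Lambda$ and $\Pi$ on $\Z/\widetilde N\Z$. If $x\in A$ and $M<y\leq2M$, then $x+y$ and $x+qy^2$ lie in $[\widetilde N]$. There is thus no wraparound, and $\Lambda(f,f,f)=0$. By Theorem \ref{local control}, the function $g:=\Pi f$ satisfies $\Lambda(g,g,g)\ll K^{-1/2^{15}}$. If $C_0$ is large enough, it follows that
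\begin{equation}\label{few}
\Lambda(g,g,g)<\tfrac12\delta^3 .
\end{equation}

The function $g$ is nonnegative, with mean $|A|/\widetilde N\geq\frac{25}{26}\delta$. Suppose that $g\leq\eta:=\frac54\delta$ everywhere. For $t_0,t_1,t_2\in[0,1]$ we have $t_0t_1t_2\geq t_0+t_1+t_2-2$. Applying this to the values of $g/\eta$ and averaging, we find that
\[
\Lambda(g,g,g)\geq\eta^2\bigl(\tfrac{75}{26}\delta-2\eta\bigr)=\tfrac{125}{208}\delta^3,
\]
which contradicts \eqref{few}.

Hence $g(a)>\frac54\delta$ for some $a\in\Z$. In other words, $a+Q\cdot[N']$ contains more than $\frac54\delta N'$ elements of $A+\widetilde N\Z$. This progression has diameter less than $M\leq\widetilde N-N$, so it meets only one of the intervals $[N]+m\widetilde N$ with $m\in\Z$. Replacing $a$ by $a-m\widetilde N$ completes the proof of the lemma, and with it that of Theorem \ref{main}.
\end{proof}

\end{document}
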